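# A short proof that planar elliptic measure with Lipschitz coefficients lives on a set of σ-finite length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillén-Mola, Prats and Tolsa proved that, in a sufficiently flat Reifenberg domain in the plane, the elliptic measure of a divergence form operator with Lipschitz coefficients is carried by a set of σ-finite length. We give a short proof from textbook elliptic theory. It has three ingredients: an explicit barrier, the maximum principle, and the fact that $\log\log(1/|\nabla g|)$ is a supersolution up to a bounded error when $g$ solves the adjoint equation. Flatness is not needed: an exterior corkscrew condition suffices.

## 1. Introduction

Throughout, $A=(a_{jk})$ is a real, not necessarily symmetric, $2\times2$ matrix with Lipschitz entries on $\mathbb R^2$, such that
$$A(x)\zeta\cdot\zeta\ge\lambda^{-1}|\zeta|^2,\qquad |A(x)\zeta|\le\lambda|\zeta|\qquad(x,\zeta\in\mathbb R^2).$$
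Put $L=\operatorname{div}(A\nabla\,\cdot\,)$ and $L^*=\operatorname{div}(A^T\nabla\,\cdot\,)$. For a domain $\Omega\subsetneq\mathbb R^2$ and $x\in\Omega$, let $\omega^x$ be the elliptic measure of $L$ with pole $x$. This is the probability measure on $\partial\Omega$ for which $u_f(x)=\int f\,d\omega^x$ is the Perron solution with boundary data $f$. *Length* means the Hausdorff measure $\mathcal H^1$.

### Previous results

For the Laplacian in a simply connected domain, Makarov [Mak] proved that harmonic measure has dimension 1, and Pommerenke [P] proved that it is carried by a set of σ-finite length. For arbitrary planar domains, Jones and Wolff [JW] proved that the dimension is at most 1, and Wolff [W] obtained σ-finite length. These results fail for general measurable coefficients (Sweezy [S]). For Lipschitz coefficients the following is known.

**Theorem A** (Guillén-Mola, Prats, Tolsa [GPT, Theorem 1.1]). *There is $\delta_0=\delta_0(\lambda)>0$ with the following property. If $\Omega\subset\mathbb R^2$ is a $(\delta,r_0)$-Reifenberg flat domain with $\delta\le\delta_0$, and $p\in\Omega$, then there is a set $F\subset\partial\Omega$ of σ-finite length with $\omega^p(F)=1$. In particular $\dim_{\mathcal H}\omega^p\le1$.*

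To our knowledge, the 79-page paper [GPT] contains the only proof. It adapts Wolff's modification of the domain and bounds $\int\log|\nabla g|\,d\omega$ on the modified domains, where $g$ is the Green function. That bound relies on the estimate $|\nabla g|\gtrsim g/\operatorname{dist}(\cdot,\partial\Omega)$ of Lewis, Lundström and Nyström [LLN], which is why flatness is assumed.

Guillén-Mola [G1] later treated arbitrary domains by a quasiconformal reduction to Wolff's theorem. He obtained dimension at most 1 for continuous $A$, and σ-finite length for Hölder $A$ that are symmetric with constant determinant. These results do not contain Theorem A. See [G2] for a recent account of the subject.

### What is new

We say that $\Omega$ satisfies the *exterior corkscrew condition* if there are $\gamma,r_0>0$ such that
$$B(\xi,r)\setminus\Omega\ \text{ contains a disc of radius }\gamma r\qquad\text{for all }\xi\in\partial\Omega,\ 0<r\le r_0. \tag{EC}$$

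**Theorem 1.** *Let $\Omega\subsetneq\mathbb R^2$ be a domain, bounded or not, that satisfies* (EC), *and let $p\in\Omega$. Then there is a Borel set $F\subset\partial\Omega$ of σ-finite length with $\omega^p(F)=1$.*

Theorem 1 contains Theorem A. Indeed, the definition of Reifenberg flatness in [GPT] takes $\delta<1/2$. It requires, for all $\xi\in\partial\Omega$ and $r\le r_0$, a line $\ell$ through $\xi$ such that one component of $\{y\in B(\xi,r):\operatorname{dist}(y,\ell)\ge2\delta r\}$ lies outside $\Omega$. That component contains a disc of radius $(\frac12-\delta)r$. So Theorem A holds for every $\delta<1/2$, whatever $\lambda$ is.

The main contribution is the proof, given in Sections 3–5. It needs no Wolff-type modification of the domain, no estimate of $\int\log|\nabla g|\,d\omega$, no lower bound on $|\nabla g|$, and no change of variables. It uses no result of [GPT] and no theorem on the dimension of harmonic measure. The argument is qualitative: it bypasses the quantitative covering lemma of [GPT] and does not reprove it. Section 6, which is not needed for Theorem 1, extends the result to bounded domains with the capacity density condition.

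### The idea

Suppose that a compact set $E$ has positive elliptic measure, and that discs of radius $r$ centred on $E$ have measure $o(r)$ uniformly. Let $U=\{x:\omega^x(E)>t\}$ with $t$ close to 1. Within $U$, the gradient of the Green function tends to zero at $\partial\Omega$.

For the Laplacian, $\log(1/|\nabla g|)$ is then superharmonic and bounded below in $U$, and it blows up on $\partial U\cap\partial\Omega$. So this part of $\partial U$ can be ignored in the maximum principle. Since $\omega^x(E)=t$ on the rest of $\partial U$, we get $\omega^x(E)\le t$ in $U$, which is absurd. For Lipschitz coefficients, taking a second logarithm absorbs the error terms.

The argument is modelled on the classical proof of Privalov's uniqueness theorem, with a level set in place of the union of cones. The use of $\log|\nabla g|$ in this subject goes back to Carleson [C] and [JW]. The reduction to a set of uniformly vanishing density is as in [W, GPT]. Treating the complex gradient as an almost holomorphic function is due to Bers and Nirenberg, and an elliptic equation for $\log|\nabla g|$ appears in Alessandrini [A].

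## 2. Standard facts

Solutions and supersolutions are understood weakly, in $W^{1,2}_{\rm loc}$. The constants $c,C>0$ depend only on $A$ and $\gamma$. Besides the Poincaré inequality and basic measure theory, the proof of Theorem 1 uses only the following facts.

**(S1)** [GT, Theorems 8.1, 8.19, 8.20]. The weak and strong maximum principles and Harnack's inequality hold for $L$ and $L^*$. In particular, if $H$ is continuous with $LH\le0$ in a bounded open set, and $\liminf H\ge0$ at every boundary point, then $H\ge0$.

**(S2)** [GT, Theorems 8.3, 8.22]. Let $D$ be a bounded domain, and let the function $b$ and the vector field $G$ be bounded and measurable. Then $Ls=b+\operatorname{div}G$ has a solution $s\in W^{1,2}_0(D)$, and $s$ is continuous in $D$. The same holds for $L^*$.

**(S3)** [GT, Theorem 8.8, Corollary 8.36]. Solutions of $L^*g=0$ belong to $C^1\cap W^{2,2}_{\rm loc}$ and satisfy the equation almost everywhere. A solution in $B(x,r)$, with $r\le1$, satisfies $r|\nabla g(x)|\le C\sup_{B(x,r/2)}|g|$. If $g\ge0$, Harnack's inequality then gives
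$$g(x)+r|\nabla g(x)|\le Cr^{-2}\int_{B(x,r)}g. \tag{1}$$

**(S4)** [HKM, Theorems 6.27, 6.31 and Chapter 9]. Assume (EC) and let $f\in C_c(\mathbb R^2)$. Then $u_f$ tends to $f$ at every point of $\partial\Omega$. If $\Omega$ is bounded and $f$ is Lipschitz, then $u_f-f\in W_0^{1,2}(\Omega)$. For a Borel set $E$, the function $x\mapsto\omega^x(E)$ is a solution, so by Harnack's inequality all the measures $\omega^x$ have the same null sets.

**(S5)** [Mat, Theorem 6.9]. If $\mu$ is a finite Borel measure and $k\ge1$, then the set $\{\xi:\limsup_{r\to0}\mu(B(\xi,r))/r>1/k\}$ has finite length.

## 3. A barrier

In this section $\Omega$ is bounded and satisfies (EC). Write
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad B_x=B(x,7d(x)).$$

It is convenient to spread out the pole. Fix $\eta\in C_c^\infty(\Omega)$ with $\eta\ge0$ and $\int\eta=1$, and put
$$\mu=\int\omega^x\,\eta(x)\,dx .$$
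This is a probability measure with the same null sets as every $\omega^x$. Let $g\in W_0^{1,2}(\Omega)$ solve $L^*g=-\eta$. By (S1), $g>0$ in $\Omega$.

For $0\le\varphi\in C_c^2(\mathbb R^2)$ we have
$$
\begin{aligned}
\int\varphi\,d\mu\ \ge\ \int_\Omega\eta\,(u_\varphi-\varphi)
&=\int_\Omega A\nabla(u_\varphi-\varphi)\cdot\nabla g\\
&=-\int_\Omega A\nabla\varphi\cdot\nabla g=\int_\Omega g\,L\varphi .
\end{aligned}\tag{2}
$$
Here we tested the equation for $g$ with $u_\varphi-\varphi$, and the equation for $u_\varphi$ with $g$.

Fix $0<d_0\le\min(1,r_0)$ such that $d\ge2d_0$ on the support of $\eta$. The two estimates below are well known, but both follow from a single Hopf-type barrier.

**Lemma 2.** *If $x\in\Omega$ and $d(x)<d_0$, then*

*(a) $\omega^x(B_x)\ge c$;*

*(b) $g(x)+d(x)|\nabla g(x)|\le C\mu(B_x)$.*

*Proof.* Write $d=d(x)$. Applying (EC) at a boundary point nearest to $x$, we find a disc $B(z,\gamma d)$ disjoint from $\Omega$ with $|z-x|<2d$. Put
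$$q(y)=1-\frac{|y-z|^2}{25d^2},\qquad \varphi=(q_+)^m,$$
where $m\ge3$ will be chosen below. Then $\varphi\in C_c^2(\mathbb R^2)$ and $0\le\varphi\le\mathbf 1_{B_x}$. Also $\varphi\ge2^{-m}$ on $B(x,d)$, because $B(x,d)\subset B(z,3d)$.

On $\Omega\cap\{q>0\}$ we have $|\nabla q|\ge2\gamma/(25d)$ and, almost everywhere, $|Lq|\le Cd^{-2}$. Hence, if $m$ is large in terms of $A$ and $\gamma$, then on this set
$$L\varphi=mq^{m-2}\big[(m-1)A\nabla q\cdot\nabla q+q\,Lq\big]\ge d^{-2}q^{m-2}.$$
It follows that $L\varphi\ge d^{-2}\varphi\ge0$ almost everywhere in $\Omega$.

By the maximum principle, $2^{-m}\le\varphi(x)\le u_\varphi(x)\le\omega^x(B_x)$. This is (a). By (2),
$$\mu(B_x)\ge\int_\Omega g\,L\varphi\ge2^{-m}d^{-2}\int_{B(x,d)}g .$$
Since $L^*g=0$ in $B(x,d)$, (b) follows from (1). ∎

## 4. A supersolution

This is the only step that is special to the plane.

**Lemma 3.** *Let $V\subset\mathbb R^2$ be a bounded open set. Let $g$ solve $L^*g=0$ in $V$, with $\nabla g$ bounded and nowhere zero. Then there is a continuous function $h\ge0$ on $V$ such that $Lh\le0$, and $h(x_k)\to\infty$ whenever $x_k\in V$ and $\nabla g(x_k)\to0$.*

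*Proof.* We write $O(Q)$ for a quantity bounded by $CQ$ almost everywhere in $V$, with $C$ depending only on $A$. Decompose
$$A=P^2+\kappa J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
where $P$ is the positive definite square root of $(A+A^T)/2$. Then $P$, $P^{-1}$, $\kappa$ and $\rho=\det P$ are bounded and Lipschitz, and $PJP=\rho J$.

*Step 1: approximate Cauchy–Riemann equations.* Let $D_j=\sum_kP_{jk}\partial_k$ and
$$\Phi=D_1g-iD_2g .$$
By (S3), $\Phi$ is continuous and belongs to $W^{1,2}_{\rm loc}(V)$. Moreover $|\Phi|=|P\nabla g|$ is comparable to $|\nabla g|$.

The product rule gives $D_jD_kg=(P\,\nabla^2g\,P)_{jk}+O(|\nabla g|)$. The matrix $P\,\nabla^2g\,P$ is symmetric. Its trace is $\sum a_{jk}\partial_j\partial_kg$, which is $O(|\nabla g|)$ because $L^*g=0$. Therefore
$$(D_1+iD_2)\Phi=(D_1^2+D_2^2)g+i(D_2D_1-D_1D_2)g=O(|\Phi|). \tag{3}$$

After multiplying $g$ by a small constant, we may assume that $|\Phi|\le1/e$. Locally write $\Phi=e^{-(v+i\theta)}$ with $v,\theta$ real, continuous and in $W^{1,2}_{\rm loc}$. The function $v=\log(1/|\Phi|)\ge1$ and the vector field $\nabla\theta$ are well defined on all of $V$. Dividing (3) by $\Phi$ gives
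$$D_1v-D_2\theta=O(1),\qquad D_2v+D_1\theta=O(1).$$
In vector form,
$$P\nabla v=JP\nabla\theta+O(1). \tag{4}$$

*Step 2: an equation for $v$.* Multiplying (4) by $P$ and adding $\kappa J\nabla v$, we obtain
$$A\nabla v=Y+G,\qquad\text{where}\quad Y=\rho J\nabla\theta+\kappa J\nabla v,\quad G=O(1).$$
The rotated gradients $J\nabla\theta$ and $J\nabla v$ are divergence free in the sense of distributions. Also $|\nabla\theta|=O(1+|\nabla v|)$ by (4). Hence
$$\operatorname{div}Y=\nabla\rho\cdot J\nabla\theta+\nabla\kappa\cdot J\nabla v=O(1+|\nabla v|).$$

*Step 3: the second logarithm.* Let $w=\log v\ge0$, so that $A\nabla w=Y/v+G/v$. The product rule applies to $Y/v$, since $Y$ and $\operatorname{div}Y$ are in $L^2_{\rm loc}$ and $1/v\in W^{1,2}_{\rm loc}$. Using $Y=A\nabla v-G$ and $v\ge1$, we get
$$
\begin{aligned}
\operatorname{div}\frac Yv&=\frac{\operatorname{div}Y}{v}+\frac{G\cdot\nabla w}{v}-A\nabla w\cdot\nabla w\\
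&\le C(1+|\nabla w|)-\lambda^{-1}|\nabla w|^2\ \le\ C_0
\end{aligned}
$$
for a constant $C_0$. Thus $Lw\le C_0+\operatorname{div}(G/v)$ in $V$.

Extend the bounded field $G/v$ by zero outside $V$. By (S2) we can solve $Ls=C_0+\operatorname{div}(G/v)$ in a disc containing $\overline V$. The function $s$ is continuous in that disc, hence bounded on $V$. Put
$$h=w-s+\sup_Vs .$$
Then $Lh\le0$ in $V$ and $h\ge w=\log\log(1/|\Phi|)\ge0$, as required. ∎

## 5. Proof of Theorem 1

### Bounded domains

Let $\mu$ and $g$ be as in Section 3, and define the Borel set
$$F=\Big\{\xi\in\partial\Omega:\ \limsup_{r\to0}\frac{\mu(B(\xi,r))}{r}>0\Big\}.$$
By (S5), $F$ has σ-finite length. It suffices to show that $\mu(\partial\Omega\setminus F)=0$.

Suppose not. Apply Egorov's theorem to the functions $2^k\mu(B(\xi,2^{-k}))$ on $\partial\Omega\setminus F$. This gives a compact set $E\subset\partial\Omega$ with $\mu(E)>0$ such that
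$$\beta(r):=\sup_{\xi\in E}\frac{\mu(B(\xi,r))}{r}\longrightarrow0\qquad(r\to0).$$
Since also $\beta(r)\le1/r$, the function $\beta$ is bounded. Replacing $E$ by a compact piece of small diameter and positive measure, we may assume that $0<\mu(E)<1$. Then
$$u(x)=\omega^x(E)$$
solves $Lu=0$ and satisfies $0<u<1$ in $\Omega$.

*Step 1: $\sup u=1$.* Let $f_k=(1-k\operatorname{dist}(\cdot,E))_+$, so that $u_{f_k}$ decreases to $u$. Since $u\le u_{f_k}$ for all $k$, the function $u$ tends to $0$ at each point of $\partial\Omega\setminus E$. With $M=\sup u$, the maximum principle therefore gives $u\le Mu_{f_k}$. Letting $k\to\infty$ we get $u\le Mu$, so $M=1$.

*Step 2: $\nabla g$ decays on a superlevel set of $u$.* Choose $t<1$ larger than $1-c$, where $c$ is the constant in Lemma 2(a), and larger than the maximum of $u$ on the compact set $\{x\in\Omega:d(x)\ge d_0\}$. By Step 1, the open set
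$$U=\{x\in\Omega:u(x)>t\}$$
is nonempty. We have $d<d_0$ in $U$, so $L^*g=0$ there.

If $x\in U$, then $\omega^x(E)+\omega^x(B_x)>1$ by Lemma 2(a). Hence $B_x$ contains a point $\xi\in E$, and so $B_x\subset B(\xi,14d(x))$. Lemma 2(b) now gives
$$\frac{g(x)}{d(x)}+|\nabla g(x)|\le C\beta(14d(x))\qquad(x\in U). \tag{5}$$
Thus $\nabla g$ is bounded in $U$, and it tends to zero as $x\in U$ approaches $\partial\Omega$.

*Step 3: $\nabla g=0$ in $U$.* Suppose that the open set $V=\{x\in U:\nabla g(x)\ne0\}$ is nonempty, and let $h$ be given by Lemma 3. Let $x_k\in V$ converge to $y\in\partial V$. There are three cases.

- If $y\in\partial\Omega$, then $\nabla g(x_k)\to0$ by (5), so $h(x_k)\to\infty$.
- If $y\in U$, then $\nabla g(y)=0$, so again $h(x_k)\to\infty$.
- If $y\in\Omega\setminus U$, then $u(x_k)\to u(y)=t$.

Recall that $h\ge0$ and $u<1$. So, for every $\varepsilon>0$, the supersolution $\varepsilon h+t-u$ has nonnegative lower limit at every point of $\partial V$. By (S1), $u\le t+\varepsilon h$ in $V$. Letting $\varepsilon\to0$ gives $u\le t$ in $V$, which contradicts $V\subset U$.

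*Step 4: conclusion.* Let $U_0$ be a component of $U$. By Step 3, $g$ is a positive constant on $U_0$. By (5), $d$ is then bounded below on $U_0$, so $\overline{U_0}\subset\Omega$. Hence $u=t$ on $\partial U_0$, and the maximum principle gives $u=t$ in $U_0$. This contradicts the definition of $U$, and proves Theorem 1 for bounded $\Omega$.

### Unbounded domains

For an integer $R\ge2$, let $\Omega_R$ be the component of $\Omega\cap B(p,R)$ that contains $p$, and let $\omega_R^p$ be its elliptic measure. Since $\partial\Omega_R\subset\partial\Omega\cup\partial B(p,R)$, the domain $\Omega_R$ satisfies (EC). So $\omega^p_R$ is carried by a Borel set $F_R\subset\partial\Omega_R$ of σ-finite length. The set
$$F=\bigcup_R\big(F_R\cap B(p,R)\big)\subset\partial\Omega$$
also has σ-finite length.

If $0\le f\in C_c(B(p,R))$, then the solution $u_f$ in $\Omega$ satisfies $u_f\ge f$ on $\partial\Omega_R$. By the maximum principle, $\omega^p\ge\omega_R^p$ on subsets of $B(p,R)$. Hence $\omega^p(F)\ge1-\omega_R^p(\partial B(p,R))$, and it remains to show that $\omega_R^p(\partial B(p,R))\to0$.

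Let $u_R\ge0$ be the solution in $\Omega_R$ with boundary data
$$\chi_R(x)=\frac{\log^+|x-p|}{\log R}.$$
Then $\omega_R^p(\partial B(p,R))\le u_R(p)$. Extend $\psi_R=u_R-\chi_R\in W_0^{1,2}(\Omega_R)$ by zero. Testing $Lu_R=0$ with $\psi_R$ gives
$$\|\nabla\psi_R\|_{L^2(\mathbb R^2)}\le\lambda^2\|\nabla\chi_R\|_{L^2(B(p,R))}=\lambda^2\Big(\frac{2\pi}{\log R}\Big)^{1/2}\longrightarrow0 .$$
All the $\psi_R$ vanish on one fixed disc outside $\Omega$, so $\psi_R\to0$ in $L^2_{\rm loc}(\mathbb R^2)$ by the Poincaré inequality. On a fixed small disc about $p$ we have $\psi_R=u_R$. Harnack's inequality therefore gives $u_R(p)\to0$.

This completes the proof of Theorem 1, and with it the proof of Theorem A. ∎

## 6. Supplement: the capacity density condition

A domain satisfies the *capacity density condition* if there are $\gamma,r_0>0$ such that
$$\operatorname{cap}\big(\overline B(\xi,r)\setminus\Omega,\ B(\xi,2r)\big)\ge\gamma\qquad(\xi\in\partial\Omega,\ 0<r\le r_0),$$
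where cap is the condenser capacity. Every bounded simply connected planar domain satisfies it.

**Proposition 4.** *The conclusion of Theorem 1 holds for every bounded domain with the capacity density condition.*

*Proof.* Fact (S4) still holds, by Wiener's criterion [HKM, Theorem 6.27]. Apart from that, (EC) was used in the bounded case only to construct the barrier in Lemma 2. We construct another one.

Let $d=d(x)<d_0$, let $\xi$ be a boundary point nearest to $x$, and put $B=B(\xi,4d)$. Let $\Psi\in W_0^{1,2}(B)$ be the $L$-capacitary potential of $\overline B(\xi,d)\setminus\Omega$ in $B$. Then $0\le\Psi\le1$, and $L\Psi=0$ in $\Omega\cap B$. By Maz'ya's estimate [HKM, Lemmas 6.21 and 2.16], $\Psi\ge2c$ on $B(\xi,2d)\supset B(x,d)$.

Let $\tau\in W^{1,2}_0(B)$ solve $L\tau=-\varepsilon d^{-2}$. By scaling and [GT, Theorem 8.16], $0\le\tau\le C\varepsilon$. Fix $\varepsilon>0$ so that $C\varepsilon\le c$.

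The function $\varphi=(\Psi-\tau)_+$, extended by zero, belongs to $W^{1,2}(\mathbb R^2)$. In $\Omega$ it is continuous, and it is a subsolution where it is positive. Hence it is a subsolution in all of $\Omega$. On $B(x,d)$ we have $\varphi\ge c$ and $L\varphi=\varepsilon d^{-2}$.

Let $\tilde u$ be the solution in $\Omega$ with $\tilde u-\varphi\in W_0^{1,2}(\Omega)$, and choose a smooth $\chi$ with $\mathbf 1_B\le\chi\le\mathbf 1_{B_x}$. The weak maximum principle gives
$$\varphi(y)\le\tilde u(y)\le u_\chi(y)\le\omega^y(B_x)\qquad(y\in\Omega).$$
Taking $y=x$ proves Lemma 2(a). Computing as in (2),
$$\mu(B_x)\ge\int_\Omega\eta\,(\tilde u-\varphi)=-\int_\Omega A\nabla\varphi\cdot\nabla g\ge\varepsilon d^{-2}\int_{B(x,d)}g .$$
Together with (1), this proves Lemma 2(b). The rest of the proof is unchanged. ∎

## References

[A] G. Alessandrini, *Critical points of solutions of elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **14** (1987), 229–256.

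[C] L. Carleson, *On the support of harmonic measure for sets of Cantor type*, Ann. Acad. Sci. Fenn. Ser. A I Math. **10** (1985), 113–123.

[G1] I. Guillén-Mola, *The Hausdorff dimension of planar elliptic measures via quasiconformal mappings*, Rev. Mat. Iberoam. (2026), online first; arXiv:2407.21145.

[G2] I. Guillén-Mola, *On the packing-dimension analogue of Bourgain's constant*, arXiv:2611.16945 (2026).

[GPT] I. Guillén-Mola, M. Prats and X. Tolsa, *The dimension of planar elliptic measures arising from Lipschitz matrices in Reifenberg flat domains*, Anal. Math. Phys. **15** (2025), Paper No. 106; arXiv:2406.11604.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HKM] J. Heinonen, T. Kilpeläinen and O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Dover, 2006.

[JW] P. W. Jones and T. H. Wolff, *Hausdorff dimension of harmonic measures in the plane*, Acta Math. **161** (1988), 131–144.

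[LLN] J. L. Lewis, N. Lundström and K. Nyström, *Boundary Harnack inequalities for operators of $p$-Laplace type in Reifenberg flat domains*, Proc. Sympos. Pure Math. **79**, Amer. Math. Soc., 2008, 229–266.

[Mak] N. G. Makarov, *On the distortion of boundary sets under conformal mappings*, Proc. London Math. Soc. (3) **51** (1985), 369–384.

[Mat] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[P] Ch. Pommerenke, *On conformal mapping and linear measure*, J. Analyse Math. **46** (1986), 231–238.

[S] C. Sweezy, *The Hausdorff dimension of elliptic measure—a counterexample to the Oksendahl conjecture in $\mathbb R^2$*, Proc. Amer. Math. Soc. **116** (1992), 361–368.

[W] T. H. Wolff, *Plane harmonic measures live on sets of σ-finite length*, Ark. Mat. **31** (1993), 137–172.
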